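\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\maxrank}{maxrank}
\DeclareMathOperator{\pos}{pos}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\lgeq}{\geq_{\mathrm{lex}}}
\newcommand{\lgt}{>_{\mathrm{lex}}}
\newcommand{\greedy}{\ensuremath{\mathsf{Greedy}}}

\title{Short Proofs for Lex-Truthfulness and Rank Approximation\\ with Ordinal Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarty and Swamy proved that a social choice function can be implemented
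lex-truthfully with arbitrarily small error exactly when it is {\em pseudomonotone}. They
used this theorem to design mechanisms with good {\em rank approximation} for matching,
matroid, and scheduling markets.

We give a shorter proof of the theorem, in its full generality, and of these applications.
Once a preference list is cut off at the first misreported position, one direction of the
theorem amounts to adding two vectors and the other to rounding. The mechanisms for all
three markets then follow from one lemma about a greedy algorithm, with no bucketing or
linear programming. The lemma also yields a lex-truthful implementation of an
$O(\log n)$-rank-approximation algorithm for unrelated machines, which Chakrabarty and
Swamy left open.
\end{abstract}

\section{Introduction}\label{intro}

An ordinal mechanism must choose an outcome knowing only how the agents rank the
alternatives. Its designer needs a measure of welfare that uses no numerical utilities and,
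if the mechanism is randomized, a rule by which agents compare lotteries.

Chakrabarty and Swamy~\cite{CS} addressed both needs. An outcome has {\em rank
approximation} $\alpha$ if, for every $r$, the number of agents who get a top-$r$ choice is
within a factor $\alpha$ of the largest possible. A mechanism is {\em lex-truthful} (LT) if
lying never helps an agent who compares lotteries by the chance of his first choice, then
by that of his second, and so on. Their main theorem says that a social choice function can
be implemented by LT mechanisms with arbitrarily small error if and only if it is
{\em pseudomonotone}. Their mechanisms for structured markets are built on this
characterization.

\subsection{Our contributions}

We simplify both the characterization and the results that put it to use. Theorem numbers
from~\cite{CS} refer to the arXiv version. None of our proofs invokes a result of that paper.

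\begin{enumerate}
\item[1)] We prove the characterization by a single argument that covers strict
preferences, indifferences, and restricted domains, with the same error threshold $\frac12$.
\item[2)] We derive the mechanisms for matching, matroid, and scheduling markets from one
lemma. The guarantees are the same as in~\cite{CS} for the first two markets and stronger
for the third.
\item[3)] We give short proofs of two lower bounds that complement the matching result.
\end{enumerate}

\paragraph{Lex-truthfulness (Section~\ref{lex})}
The proofs of \cite[Theorems 3.6 and 3.7]{CS} establish sufficiency by a case analysis on
the relative order of three outcomes, and necessity by an induction inside a proof by
contradiction. We instead record how a lie changes the liar's probabilities only up to the
first position that he misreports. Pseudomonotonicity says exactly that this truncated
vector is lexicographically nonnegative. The vector is linear in the mechanism, which gives
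sufficiency. It is integral for deterministic mechanisms, which gives necessity. The
implementing mechanism is the one from~\cite{CS}; what changes is the analysis.

\paragraph{Matching, matroid, and scheduling markets (Sections~\ref{matching} and~\ref{sched})}
The original proof of the characterization is not long, and the larger savings come in the
applications. For scheduling, \cite[Theorems 5.1, 5.2, and 5.4]{CS} use three algorithms.
Between them, these need two bucketing schemes, a reduction to matroid markets, the
integrality of two polytopes, and Shmoys--Tardos rounding. We replace all of this by one
rule: given the makespan bound $T$ and an integer parameter $c$, a machine that holds $s$
jobs accepts the next applicant if its processing time is at most $T/(cs+1)$. For a suitable
$c$, the resulting deterministic algorithm is pseudomonotone and has rank approximation
$O(\log n)$ and makespan at most $2T$, even on unrelated machines. This answers the question
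raised in \cite[Section 5]{CS}.

For deterministic truthful matching mechanisms, \cite[Theorem 4.4]{CS} obtains a lower bound
of $\Omega(\log\log n/\log\log\log n)$ by repeatedly finding independent sets in
hypergraphs. One averaging step, adapted from~\cite{FFZ}, gives $\Omega(\sqrt n)$. We also
shorten the proof that the factor $2$ is optimal for deterministic matching algorithms. We do
not revisit the other results of~\cite{CS}.

\subsection{Other related work}

The closest work is~\cite{CS}, and we know of no later proof of its characterization or its
scheduling results. Lexicographic incentive constraints were studied independently by
Cho~\cite{Cho}. Our proof uses the fact that a lie cannot change the probabilities of a
correctly reported prefix. This is a form of the {\em weak invariance} of Hashimoto et
al.~\cite{HHKKU}, which Mennle and Seuken~\cite{MS1} call {\em upper invariance}. Deriving it
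by exchanging the true and false reports is standard, and is done in both \cite{CS}
and~\cite{MS1}. Mennle and Seuken~\cite{MS2} also analyze mixtures of strategyproof and upper
invariant assignment mechanisms.

Our greedy algorithm is the Boston, or immediate acceptance, mechanism~\cite{AS} with a
general acceptance rule. For matchings it is the algorithm $\mathsf{MaxMatch}$ of~\cite{CS},
and our welfare analysis extends the usual charging argument for maximal matchings. Size
thresholds that decay harmonically were used by Boyar, Favrholdt, and Larsen~\cite{BFL} for
the online unit-profit knapsack problem with predictions.

Filos-Ratsikas, Frederiksen, and Zhang~\cite{FFZ} showed that truthful matching mechanisms
lose a factor $\Omega(\sqrt n)$ in normalized cardinal welfare; see also Adamczyk,
Sankowski, and Zhang~\cite{ASZ}. Theorem~\ref{truthlb} is implicit in the proof
in~\cite{FFZ}. We have only removed the cardinal utilities from their argument.

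\section{Preliminaries}\label{prelim}

Write $[k]=\{1,\ldots,k\}$. There is a set $N$ of $n$ agents and a finite set $O$ of
outcomes. For each agent $j$, the set $O$ has a publicly known partition into $m_j$ nonempty
{\em indifference classes}. His private {\em list} $\succ_j$ is a strict ranking of these
classes, taken from an arbitrary set $\Sigma_j$ of permitted lists. Strict preferences are
the case of singleton classes. Let $\pos(\succ_j,o)$ be the position in $\succ_j$ of the
class containing $o$. We write $o\succ_j o'$ if $\pos(\succ_j,o)<\pos(\succ_j,o')$, and
$o\succeq_j o'$ if the weak inequality holds.

A {\em mechanism} $\cM$ maps each profile ${\succ}\in\prod_j\Sigma_j$ to a lottery over $O$.
A {\em social choice function} (SCF) is a deterministic mechanism. We say that $\cM$
{\em $\eps$-implements} an SCF $f$ if $\Pr[\cM(\succ)=f(\succ)]\geq 1-\eps$ at every profile.

A {\em deviation} is an ordered pair $(\succ,\succ')$ of profiles that differ in the list of
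exactly one agent $j$. Given a deviation, let $C_1,\ldots,C_{m_j}$ be the classes of $j$ in
the order $\succ_j$, and define the vector $\Delta(\cM)$ by
\[
\Delta_r(\cM)=\Pr[\cM(\succ)\in C_r]-\Pr[\cM(\succ')\in C_r],\qquad r\in[m_j].
\]
We write $x\lgt 0$ if $x$ has a nonzero entry and the first such entry is positive, and
$x\lgeq 0$ if $x\lgt 0$ or $x=0$. The inequality $x\geq 0$ is meant entrywise.

\begin{definition}
A mechanism $\cM$ is {\em lex-truthful} if $\Delta(\cM)\lgeq 0$ for every deviation. It is
{\em strongly truthful} if, for every deviation, all prefix sums of $\Delta(\cM)$ are
nonnegative; for an SCF this is ordinary truthfulness. An SCF is {\em fully
LT-implementable} if for each $\eps>0$ some LT mechanism $\eps$-implements it.
\end{definition}

\begin{definition}[\cite{CS}]\label{pm}
An SCF $f$ is {\em pseudomonotone} if every deviation $(\succ,\succ')$ by an agent $j$
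satisfies at least one of the following: (i) $f(\succ)\succeq_j f(\succ')$; (ii) some outcome
$o\succ_j f(\succ')$ is {\em demoted}, meaning that $\pos(\succ_j,o)<\pos(\succ'_j,o)$.
\end{definition}

\paragraph{Markets}
A market has $m$ items, and each item $i$ has a nonempty, downward-closed family $\cI_i$ of
subsets of $N$. An {\em assignment} gives each agent at most one item. It is {\em feasible}
if, for each $i$, the set of agents receiving $i$ belongs to $\cI_i$.
\begin{itemize}
\item In a {\em matching market}, $\cI_i$ consists of the sets of size at most one.
\item In a {\em matroid market}, $\cI_i$ consists of the independent sets of a matroid.
\item In a {\em scheduling market}, agents are jobs, items are machines, and
$\cI_i=\{S:\sum_{j\in S}p_{ij}\leq T\}$ for publicly known $p_{ij}\geq 0$ and $T>0$.
\end{itemize}
The outcomes are the feasible assignments, except that Section~\ref{sched} relaxes the
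makespan bound. An agent's classes are determined by what he receives. So agent $j$ ranks
the items he can use, namely those with $\{j\}\in\cI_i$, and puts being unassigned last
(see Remark~\ref{usable}).

Let $\rank_r(o;\succ)$ be the number of agents to whom $o$ gives one of their first $r$
items, and let $\maxrank_r(\succ)$ be its maximum over feasible assignments. A mechanism
$\cM$ has {\em rank approximation} $\alpha$ if
$\mathbf E[\rank_r(\cM(\succ);\succ)]\geq\maxrank_r(\succ)/\alpha$ for all $\succ$ and $r$.

\section{Lex-truthfulness and pseudomonotonicity}\label{lex}

Given a deviation by agent $j$, let $k$ be the first position at which $\succ_j$ and
$\succ'_j$ differ. Thus $C_1,\ldots,C_{k-1}$ keep their positions and $C_k$ is demoted. Put
\[
d(\cM)=\bigl(\Delta_1(\cM),\ldots,\Delta_k(\cM)\bigr).
\]
The equivalence of (a), (b), and (c) below is the main theorem of~\cite{CS}. Condition (d)
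is the one we check in applications.

\begin{theorem}\label{main}
For an SCF $f$, the following are equivalent.
\begin{enumerate}
\item[(a)] $f$ is pseudomonotone.
\item[(b)] $f$ is fully LT-implementable.
\item[(c)] Some LT mechanism $\eps$-implements $f$ for some $\eps<\frac12$.
\item[(d)] $d(f)\geq 0$ for every deviation.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a deviation with $f(\succ)\in C_s$ and $f(\succ')\in C_t$. Since $C_k$ is the best
demoted class, Definition~\ref{pm} asks that $s\leq t$ or $k<t$. The vector $d(f)$ consists
of the first $k$ entries of the difference $e_s-e_t$ of unit vectors. Hence
\begin{equation}\label{key}
f\text{ is pseudomonotone}\iff d(f)\lgeq 0\text{ for every deviation}.
\end{equation}
This gives (d)$\Rightarrow$(a), and (b)$\Rightarrow$(c) is trivial.

\smallskip\noindent
(a)$\Rightarrow$(b). Fix a representative outcome in each class of each agent. Let $\cD$
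pick a uniformly random agent, pick a position $r$ on his list with probability proportional
to $2^{-r}$, and return the representative of the class in that position. A deviation by $j$
matters to $\cD$ only when $j$ is picked. It then leaves the probabilities of
$C_1,\ldots,C_{k-1}$ unchanged and lowers that of $C_k$, so $d(\cD)\lgt 0$. For $0<\eps<1$,
the mixture $\cM=(1-\eps)f+\eps\cD$ $\eps$-implements $f$, and by~\eqref{key},
\[
d(\cM)=(1-\eps)\,d(f)+\eps\,d(\cD)\lgt 0 .
\]
As $d(\cM)$ is a prefix of $\Delta(\cM)$, the mechanism $\cM$ is LT.

\smallskip\noindent
(c)$\Rightarrow$(d). Let $\cM$ be the mechanism in (c). Fix a deviation, and let $x$ consist
of the first $k-1$ entries of $\Delta(\cM)$. For the reverse deviation $(\succ',\succ)$,
these entries are $-x$. Lex-truthfulness gives $x\lgeq 0$ and $-x\lgeq 0$, so $x=0$, and it
then gives $\Delta_k(\cM)\geq 0$. Thus $d(\cM)\geq 0$. Replacing $\cM$ by $f$ changes the
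probability of any event by at most $\eps$, so each entry of $d(f)$ is at least $-2\eps>-1$.
These entries are integers, so $d(f)\geq 0$.
\end{proof}

\section{Matching markets}\label{matching}

We state the algorithm and its analysis for an arbitrary market, since only the acceptance
rule will change later. We then specialize to matchings and prove the two lower bounds.

\paragraph{Algorithm \greedy}
For each item $i$ and each $S\subseteq N$, fix a set $R_i(S)\subseteq N$ of agents whom $i$
refuses while it holds $S$. Initially every item holds the empty set. In round
$r=1,\ldots,m$, the unassigned agents take turns in a fixed order, and each applies to the
$r$-th item on his list, if there is one. If $j$ applies to $i$ while $i$ holds $S$, he is
rejected if $j\in R_i(S)$, and otherwise he is assigned to $i$ permanently.

\medskip
Call the sets $R_i(S)$ {\em $c$-bounded} if, for all $i$ and $S$:
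\begin{enumerate}
\item[(R1)] $R_i(S)\subseteq R_i(S')$ whenever $S\subseteq S'$;
\item[(R2)] every $F\in\cI_i$ with $F\subseteq R_i(S)$ has $|F|\leq c|S|$.
\end{enumerate}
In each application we will check that the output of \greedy\ is a permitted outcome.

\begin{lemma}\label{greedy}
If the sets $R_i(S)$ are $c$-bounded, then \greedy\ has rank approximation $1+c$, is
pseudomonotone, and is fully LT-implementable.
\end{lemma}

\begin{proof}
Let $S_i$ be the set held by $i$ after round $r$, and let $A=\bigcup_i S_i$. The output has
$\rank_r$ equal to $|A|$. Take any feasible assignment, and let $F_i\in\cI_i$ be the set of
agents outside $A$ to whom it gives $i$ as a top-$r$ item. All these agents were rejected by
$i$ in the first $r$ rounds, so $F_i\subseteq R_i(S_i)$ by (R1). By (R2), this assignment has
$\rank_r$ at most
\[
|A|+\sum_i|F_i|\;\leq\;|A|+c\sum_i|S_i|\;=\;(1+c)|A|.
\]

It remains to check condition (d) of Theorem~\ref{main}. This says that if a lie by $j$ wins
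him one of his true top $k$ items, then the truth wins him the same item. The two runs
coincide until $j$'s turn in round $k$, which settles the claim for his first $k-1$ items.
Suppose the lie wins him his true $k$-th item $i$. Then $i$ accepts him after round $k$. By
(R1), it would also have accepted him at his turn in round $k$, and in the truthful run it
does so.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{CS}}]
Matching markets admit a pseudomonotone, fully LT-implementable algorithm with rank
approximation $2$.
\end{theorem}

\begin{proof}
Take $R_i(\emptyset)=\emptyset$, and $R_i(S)=N$ for $S\neq\emptyset$. These sets are
$1$-bounded and \greedy\ outputs a matching, so Lemma~\ref{greedy} applies.
\end{proof}

No deterministic algorithm has a better factor. We use the instance of~\cite{CS}, but
examine one well-chosen rank in place of an induction over the ranks.

\begin{theorem}[{\cite[Theorem 4.2]{CS}}]
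For every integer $K\geq 1$, there is a matching market and a profile at which no matching
has rank approximation better than $2-\frac1{K+1}$.
\end{theorem}

\begin{proof}
The items are $a_0,\ldots,a_K$ and $b_1,\ldots,b_K$. There are $K+1$ ordinary agents, whose
lists begin $a_0,\ldots,a_K$. For each $j\in[K]$ there is a special agent $j$, whose list
begins $a_0,\ldots,a_{j-2},a_j,b_j$, with $a_j$ in position $j$.

Given a matching, let $r$ be the first special agent who does not receive $a_r$, or $K+1$ if
there is none. Every agent who receives a top-$r$ item then holds one of
$a_0,\ldots,a_{r-1}$, so $\rank_r\leq r$. On the other hand, we can give $a_0,\ldots,a_{r-1}$
to ordinary agents, $b_j$ to each special agent $j<r$, and $a_r$ to special agent $r$ if
$r\leq K$. So $\maxrank_r\geq\min\{2r,2K+1\}\geq\bigl(2-\frac1{K+1}\bigr)r$.
\end{proof}

The next theorem covers deterministic truthful mechanisms in particular, so it implies
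\cite[Theorem 4.4]{CS}. The instance and the idea come from~\cite{FFZ}.

\begin{theorem}\label{truthlb}
In a matching market with $n$ agents and $n$ items, no strongly truthful mechanism has rank
approximation better than $\lfloor\sqrt n\rfloor/2$.
\end{theorem}

\begin{proof}
Let $K=\lfloor\sqrt n\rfloor$. For $i\in[K]$, fix a list $L_i$ that starts with item $i$ and
whose first $K$ items form the set $[K]$. Choose distinct agents $j_1,\ldots,j_K$ uniformly
at random. Let $\succ$ be the profile in which each $j_i$ reports $L_i$ and everyone else
reports $L_1$. Then $\maxrank_1(\succ)=K$.

Fix $i\geq 2$, and obtain $\succ'$ from $\succ$ by changing the list of $j_i$ to $L_1$. By
strong truthfulness for the true list $L_1$, agent $j_i$ is no more likely to get an item of
$[K]$ at $\succ$ than at $\succ'$. Now condition on $(j_\ell)_{\ell\neq i}$. This determines
$\succ'$ and leaves $j_i$ uniform among $n-K+1$ agents, of whom at most $K$ get an item of
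$[K]$ in any matching. So $j_i$ gets item $i$ at $\succ$ with probability at most
$K/(n-K+1)$. Item $1$ contributes at most one to $\rank_1$. Averaged over $\succ$, the
expected value of $\rank_1$ is therefore at most
\[
1+\frac{K(K-1)}{n-K+1}<2,
\]
and so it is below $2$ at some profile with $\maxrank_1=K$.
\end{proof}

\subsection{A generalization: matroid markets}

\begin{theorem}[{\cite[Theorem 4.6]{CS}}]\label{matroid}
Matroid markets admit a pseudomonotone, fully LT-implementable algorithm with rank
approximation $2$.
\end{theorem}

\begin{proof}
Let $R_i(S)$ be the span of $S$ in the matroid of item $i$. Adding an agent from outside the
span preserves independence, so the output of \greedy\ is feasible. The span grows with $S$,
and its independent subsets have at most $|S|$ elements. So Lemma~\ref{greedy} applies with
$c=1$.
\end{proof}

\begin{remark}\label{usable}
Agents rank only items they can use because, as in \cite[Section 3.3]{CS}, a list ranks the
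classes of a partition of $O$. Theorem~\ref{matroid} would be false if unusable items counted
towards ranks. Suppose nobody can use item $0$, and item $1$ can take any one agent. Under
an LT mechanism, an agent's chance of item $1$ cannot depend on his own report. When everyone
lists item $0$ first, some agent has chance at most $1/n$. If he alone moves item $1$ to the
top, then $\maxrank_1=1$, while the expected value of $\rank_1$ is at most $1/n$.
\end{remark}

\section{Scheduling markets}\label{sched}

Following~\cite{CS}, an {\em $(\alpha,\beta)$-approximation} is an algorithm with rank
approximation $\alpha$ whose schedules have makespan at most $\beta T$. The outcomes are now
the partial assignments of jobs to machines on their lists with makespan at most $\beta T$.
The benchmark $\maxrank_r$ still refers to makespan $T$. Let $H_n=\sum_{s=1}^n 1/s$.

\begin{theorem}\label{unrelated}
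For every integer $c\geq 1$, scheduling markets with unrelated machines admit a
deterministic, pseudomonotone, fully LT-implementable $(1+c,\,1+H_n/c)$-approximation
algorithm.
\end{theorem}

\begin{proof}
Run \greedy\ with
\[
R_i(S)=\Bigl\{j:\ p_{ij}>\frac{T}{c|S|+1}\Bigr\}.
\]
The load of each machine is at most $\sum_{s=0}^{n-1}T/(cs+1)\leq(1+H_n/c)\,T$. The threshold
falls as $S$ grows, which gives (R1). Any $c|S|+1$ jobs of $R_i(S)$ need more than $T$ time
on machine $i$, which gives (R2). Now apply Lemma~\ref{greedy}.
\end{proof}

Taking $c=1$ gives a $\bigl(2,O(\log n)\bigr)$-approximation, which extends
\cite[Theorem 5.1]{CS} from parallel to unrelated machines. Taking $c=\lceil H_n\rceil$ gives
an $\bigl(O(\log n),2\bigr)$-approximation. This implies both \cite[Theorem 5.2]{CS}, whose
algorithm is randomized and limited to parallel machines, and \cite[Theorem 5.4]{CS}, which
has no incentive guarantee.

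The convention of Remark~\ref{usable} loses nothing in these comparisons. On parallel
machines it only discards the jobs longer than $T$, as~\cite{CS} also does. On unrelated
machines, the proofs of the rank and makespan bounds hold verbatim if lists contain machines
with $p_{ij}>T$.

\end{document}
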